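\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}

\title{A short analysis of the bipartite $K_{2,2}$-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bipartite $K_{2,2}$-free process builds a subgraph of $K_{n,n}$ by adding random edges that create no $K_{2,2}$, for as long as such edges exist. Bal and Bennett proved that with high probability the final graph has bipartite independence number $O(n^{2/3}\log^{2/3}n)$, and deduced the bipartite Ramsey bound $b(2,t)=\Omega(t^{3/2}/\log t)$. We give a short proof that assumes no earlier result on random greedy processes. The main point is that it is enough to follow the process on very small sets of pairs, where pairs become unavailable one at a time. Large sets are then handled by sampling.
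\end{abstract}

\section{Introduction}

The \emph{bipartite Ramsey number} $b(s,t)$, introduced by Beineke and Schwenk \cite{BS}, is the least $n$ for which the edges of $K_{n,n}$ cannot be colored blue and red while avoiding both a blue $K_{s,s}$ and a red $K_{t,t}$. Write $X$ and $Y$ for the sides of $K_{n,n}$. A $k\times k$ \emph{rectangle} is a set $A\times B$ with $A\subseteq X$, $B\subseteq Y$ and $|A|=|B|=k$. The \emph{bipartite independence number} of $G\subseteq K_{n,n}$ is the largest $k$ for which some $k\times k$ rectangle contains no edge of $G$. To show that $b(s,t)>n$, one needs a $K_{s,s}$-free graph for which this number is below $t$.

On the diagonal, $b(t,t)$ is $\Omega(t2^{t/2})$ by Hattingh and Henning \cite{HH} and $O(2^t)$ by recent work of Mubayi \cite{Mub} (see also Person \cite{Per}). For $s=2$, Caro and Rousseau \cite{CR} showed that
\[
\Omega\left((t/\log t)^{3/2}\right)\le b(2,t)\le O\left((t/\log t)^{2}\right).
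\]

Several lower bounds on ordinary Ramsey numbers come from the $H$-free process, in which random edges are added subject to creating no copy of $H$. Erd\H{o}s, Suen and Winkler \cite{ESW} and Bohman \cite{Boh} studied the case of a triangle. Bohman and Keevash \cite{BK} treated all strictly 2-balanced $H$, and Bennett and Bohman \cite{BB} extended that analysis to random greedy independent sets in hypergraphs.

The \emph{bipartite $K_{2,2}$-free process} starts with no edges on $X\cup Y$. Call a pair in $X\times Y$ \emph{open} if it is not an edge and adding it would create no $K_{2,2}$. The process repeatedly adds a uniformly random open pair, and stops when there is none. Bal and Bennett \cite{BalB} used it to gain a factor $\sqrt{\log t}$ over the lower bound of Caro and Rousseau. This note gives a simpler proof of their theorem.

\begin{theorem}[Bal and Bennett]\label{thm:main}
With high probability, the final graph of the bipartite $K_{2,2}$-free process has bipartite independence number at most $70\,n^{2/3}\log^{2/3}n$. Consequently
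\[
b(2,t)=\Omega\left(\frac{t^{3/2}}{\log t}\right).
\]
\end{theorem}

As in \cite{BalB}, the task is to show that every edgeless rectangle with side $k=\Theta(n^{2/3}\log^{2/3}n)$ keeps its share of open pairs. The obstacle is that one edge can close about $k$ of its $k^2$ pairs. With steps this large, a martingale inequality is too weak for a union bound over all rectangles. Bal and Bennett, following \cite{BK}, separate the large steps from the small ones. They control the large steps using a bound on dense subgraphs and two levels of exceptional vertices, and track the remainder using estimates taken from the proof in \cite{BB}.

We never track the number of open pairs in a large rectangle. Instead we consider rectangles with side $\ell\approx n^{1/20}$, and only those in which no two pairs have been closed by the same edge. There the steps have size one, and the union bound is immediate. One application of Cauchy--Schwarz shows that almost all small subrectangles of a large edgeless rectangle are of this kind, and averaging gives the estimate we need. We also replace the appeal to \cite{BB} by a direct argument, which is short because in continuous time the total number of open pairs plays no role.

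\section{Proof of Theorem \ref{thm:main}}

Section \ref{sec:time} puts the process in continuous time, and Section \ref{sec:crude} gives two crude bounds and their consequences. In Section \ref{sec:rate} we find the rate at which an open pair is closed. Section \ref{sec:ind} contains the sampling argument and completes the proof.

The tools in the first three sections are familiar. Random birth times for pairs appear in \cite{ESW}, comparison with a binomial random graph in \cite{War}, and a selection rate that grows as open pairs become scarce in \cite{Kim}. Lemma \ref{lem:conc} is a standard relative of Freedman's inequality \cite{Fre}; see \cite{DN}. Lemma \ref{lem:overlap}(b) has a counterpart in \cite{BK}, and Lemma \ref{lem:track} is a continuous-time version of a special case of the estimates in \cite{BB}, with the same variables. Testing a density on small random subsets is also an old idea (see for example \cite{GKRS}), but we have not seen it used to avoid the large steps of an $H$-free process.

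Throughout, $n$ is large, logarithms are natural and implicit constants are absolute. A pair that is neither open nor an edge is \emph{closed}, and a \emph{3-path} is a path of length three.

\subsection{Continuous time}\label{sec:time}

Set
\[
\delta=\frac1{1000},\qquad \lambda=\delta\log n,\qquad p=\left(\frac{\lambda}{n^2}\right)^{1/3},\qquad q=q(s)=\ee^{-\lambda s^3},\qquad r=r(s)=\frac pq .
\]
Give the pairs independent Poisson clocks, each with rate $r(s)$ at time $s\ge0$, and add a pair to the graph if its clock rings while it is open. All open pairs have the same rate, so each new edge is uniform among them, and we obtain exactly the bipartite $K_{2,2}$-free process. Let $G(s)$ be the graph at time $s$. The final graph contains $G(1)$, so we consider only $s\le 1$, where $q\ge n^{-\delta}$. Note also that $p\ge n^{-2/3}$.

Suppose that at time $s$ each open pair $g$ has a \emph{weight} $w_g$, determined by the history strictly before $s$. Let $W(s)$ be the total weight of the edges added up to time $s$, each weighed at the moment it is added, and let
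\[
M(s)=W(s)-\int_0^s r\sum_g w_g\,du .
\]
Here and below, integrands are evaluated at time $u$.

\begin{lemma}\label{lem:conc}
Suppose that always $|w_g|\le J$ and $r\sum_g|w_g|\le V$. Then for $0<a\le V$,
\[
\Prob\Big[\sup_{s\le1}|M(s)|\ge a\Big]\le 2\exp\left(-\frac{a^2}{4JV}\right).
\]
\end{lemma}

\begin{proof}
Let $\theta=\pm a/(2JV)$. Since each open pair is added at rate $r$, the bounded process
\[
\exp\Big(\theta W(s)-\int_0^s r\sum_g(\ee^{\theta w_g}-1)\,du\Big)
\]
has zero drift, so it is a martingale of mean 1. As $\ee^x-1\le x+x^2$ for $|x|\le1$, it is at least $\exp(\theta M(s)-\theta^2JV)$. Apply Doob's maximal inequality for each sign of $\theta$.
\end{proof}

\subsection{High degrees and short paths}\label{sec:crude}

Let $d=n^{1/3+2\delta}$ and $L=n^{4\delta}$. Call a $K_{2,2}$-free graph \emph{tame} if its maximum degree is at most $d$ and any two vertices are joined by at most $L$ 3-paths. Subgraphs of tame graphs are tame.

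\begin{lemma}\label{lem:tame}
W.h.p.\ $G(1)$ is tame.
\end{lemma}

\begin{proof}
The clocks are independent, and each rings by time 1 with probability at most $\rho=pn^\delta$. So a given vertex has degree at least $m=\lceil d\rceil$ with probability at most $(n\rho)^m/m!\le(3n\rho/d)^m\le 2^{-d}$. In a $K_{2,2}$-free graph, distinct 3-paths with the same ends are edge-disjoint. So two given vertices are joined by at least $m=\lceil L\rceil$ of them with probability at most $(n^2\rho^3)^m/m!\le(3\lambda n^{3\delta}/L)^m\le 2^{-L}$. A union bound finishes the proof.
\end{proof}

Write $N(v)$ for the neighborhood of $v$, and $N_2(v)$ for the set of vertices at distance two from $v$. For an open pair $f$, let $C(f)$ be the set of open pairs, including $f$ itself, whose addition would stop $f$ from being open. Distinct open pairs $f,g$ satisfy $g\in C(f)$ exactly when they form a 4-cycle with two edges of the graph. Hence $g\in C(f)$ if and only if $f\in C(g)$.

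\begin{lemma}\label{lem:overlap}
The following hold in any tame graph.
\begin{enumerate}
\item[(a)] $|N_2(v)\cap N_2(v')|\le 2dL$ for distinct vertices $v,v'$.
\item[(b)] $|C(f)|=O(d^2)$ and $|C(f)\cap C(f')|=O(dL)$ for distinct open pairs $f,f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every vertex of the intersection is adjacent to some $x\in N(v)$. At most one such $x$ is adjacent to $v'$, and it accounts for at most $d$ vertices. Any other $x$ accounts for at most $L$, since each neighbor of $x$ in $N_2(v')$ is the second vertex of a 3-path from $x$ to $v'$. The total is at most $d+dL$.

(b) Apart from $xy$ itself, $C(xy)$ is covered by a row, a block and a column, namely
\[
\{x\}\times N_2(y),\qquad N(y)\times N(x),\qquad N_2(x)\times\{y\}.
\]
Each has size at most $d^2$. Compare these with the three sets for another pair. The two rows share at most $2dL$ pairs by (a), as do the two columns. The two blocks share at most $d$ pairs, because distinct vertices have at most one common neighbor. Two sets of different kinds also share at most $d$ pairs.
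\end{proof}

\subsection{Dynamic concentration of the closing rate}\label{sec:rate}

For a pair $e$ and $j\in\{0,1,2\}$, let $Z_j(e)$ be the set of 3-paths of $K_{n,n}$ that join the ends of $e$ and consist of $j$ edges and $3-j$ open pairs. Put
\[
\sigma_j=n^2p^jq^{3-j}\ge n^{2-2j/3-3\delta},\qquad z_j(e)=|Z_j(e)|/\sigma_j .
\]
We will see that $z_j(e)\approx\binom3j s^j$, as if each pair were independently an edge with probability $ps$ and open with probability $q$.

An open pair lies on at most $n$, $2d$ and $1$ paths of $Z_0(e)$, $Z_1(e)$ and $Z_2(e)$ respectively, provided the graph is tame. Indeed, a middle pair determines the path, while an end pair leaves a path of length two between two fixed vertices. In particular $|C(f)|=1+|Z_2(f)|$ for open $f$. Since $r\sigma_2=\lambda$, the rate at which $f$ stops being open is
\begin{equation}\label{eq:rate}
r|C(f)|=r+\lambda z_2(f).
\end{equation}

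Let $\eta=\eta(s)=n^{-1/10}\ee^{13\lambda s}\le n^{-0.087}$. Let $\tau$ be the first time $s\le 1$ at which $G(s)$ is not tame, or
\begin{equation}\label{eq:track}
\left|z_j(e)-\binom3j s^j\right|<\eta(s)
\end{equation}
fails for some $j$ and some open $e$. If there is no such time, put $\tau=\infty$. Before $\tau$ we have $z_j(e)\le4$ for all open $e$.

\begin{lemma}\label{lem:track}
W.h.p.\ $\tau=\infty$.
\end{lemma}

\begin{proof}
Fix $e=xy$ and $j$. We write $z_j=z_j(e)$ and take all terms with index $-1$ to be zero. If $s\le\tau$ and $e$ is open just before $s$, give each open $g\ne e$ the weight $w_g=(w_g^+-w_g^-)/\sigma_j$. Here $w_g^+$ and $w_g^-$ are the numbers of paths that would enter and leave $Z_j(e)$ if $g$ were added. All other weights are zero.

\medskip\noindent\emph{Step sizes.} A path that enters contains $g$ and lies in $Z_{j-1}(e)$. A path that leaves has an open pair in $C(g)$, and if $j=2$ this pair is also in $C(e)$. By Lemma \ref{lem:overlap}(b), $w_g^++w_g^-$ is therefore $O(d^2n)$, $O(n+d^3)$ and $O(d+dL)$ for $j=0,1,2$ respectively. In each case this is $O(n^{5/3-2j/3+6\delta})$, so $|w_g|\le n^{-1/4}$.

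\medskip\noindent\emph{Losses.} A path leaves $Z_j(e)$ when a pair of $\bigcup_f C(f)$ is added, where $f$ runs over its $3-j$ open pairs. This union, with $e$ removed, has size $\sum_f|C(f)|-O(dL)$. Using \eqref{eq:rate}, \eqref{eq:track} and $rdL\le n^{-1/4}$, we get
\begin{equation}\label{eq:loss}
\frac r{\sigma_j}\sum_g w_g^-=(3-j)\lambda(3s^2\pm\eta)z_j+O(n^{-1/4}),
\end{equation}
where $\pm\eta$ denotes a quantity of absolute value at most $\eta$.

\medskip\noindent\emph{Gains.} A path $xy'x'y$ in $Z_{j-1}(e)$ has $4-j$ open pairs. Adding one of them moves the path to $Z_j(e)$, unless doing so closes another. The two end pairs cannot close each other, since the only 4-cycle through both uses $e$, which is not an edge. If $xy'$ and $x'y'$ close each other, then $x'\in N_2(x)$. This happens for at most $d^2n$ paths of $Z_0(e)$. It happens for no path of $Z_1(e)$, for then $x'y$ would be an edge and $e$ would not be open. The case of $x'y'$ and $x'y$ is symmetric. Since $\sigma_j=r\sigma_{j-1}$ and $d^2n/\sigma_0\le n^{-1/4}$, we get
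\begin{equation}\label{eq:gain}
\frac r{\sigma_j}\sum_g w_g^+=(4-j)z_{j-1}+O(n^{-1/4}).
\end{equation}

By \eqref{eq:loss} and \eqref{eq:gain}, $r\sum_g|w_g|\le 48\lambda+13\le\log n$. Apply Lemma \ref{lem:conc} with $J=n^{-1/4}$, $V=\log n$ and $a=\eta(0)/2$. It gives $\sup_{s\le 1}|M(s)|<\eta(0)/2$ except with probability $2\exp(-n^{1/20}/(16\log n))$. So w.h.p.\ this holds for all $3n^2$ choices of $e$ and $j$. Assume that it does.

Between jumps, $z_j$ has derivative $3(3-j)\lambda s^2z_j$, which cancels the main term of \eqref{eq:loss}. The derivative of $\binom3js^j$ is $(4-j)\binom3{j-1}s^{j-1}$, which matches \eqref{eq:gain} to within $3\eta+O(n^{-1/4})$. The initial error in $z_j$ is at most $2/n$. Hence, if $s\le\min(\tau,1)$ and $e$ is open at time $s$,
\begin{align*}
\left|z_j-\binom3js^j\right|&\le\frac2n+|M(s)|+\int_0^s\left(12\lambda\eta+3\eta+O(n^{-1/4})\right)du\\
&<\eta(0)+\int_0^s13\lambda\eta\,du=\eta(s).
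\end{align*}
Thus \eqref{eq:track} cannot fail at time $\tau$, and the result follows from Lemma \ref{lem:tame}.
\end{proof}

\subsection{Bipartite independence number}\label{sec:ind}

Let
\[
\ell=\lceil n^{1/20}\rceil,\qquad k=\lceil 7p^{-1}\log n\rceil=\lceil 70\,n^{2/3}\log^{2/3}n\rceil .
\]
For a rectangle $S$, let $Q_S=Q_S(s)$ be its number of open pairs. Two distinct pairs are \emph{tied} at time $s$ if they stopped being open at the same moment, no later than $s$.

\subsubsection{Small rectangles}

\begin{lemma}\label{lem:small}
W.h.p., for every $s\le1$, every $\ell\times\ell$ rectangle $S$ that contains no two tied pairs at time $s$ has $Q_S\ge q\ell^2/2$.
\end{lemma}

\begin{proof}
Fix $S$ and let $z=Q_S/(q\ell^2)\le n^\delta$. Give an open pair $g$ the weight $w_g=-1/(q\ell^2)$ if $s\le\tau$ and $|C(g)\cap S|=1$, and weight zero otherwise. By \eqref{eq:rate} and \eqref{eq:track}, for $s\le\tau$,
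\begin{equation}\label{eq:small}
r\sum_g|w_g|\le\frac1{q\ell^2}\sum_{f\in S\text{ open}}r|C(f)|\le z(3\lambda s^2+\lambda\eta+r)=3\lambda s^2z+o(1).
\end{equation}
Apply Lemma \ref{lem:conc} with $J=n^\delta/\ell^2$, $V=n^{2\delta}$ and $a=1/4$. The failure probability is at most $2\exp(-\ell^2n^{-3\delta}/64)=o(n^{-2\ell})$. So w.h.p.\ $\tau=\infty$ and $\sup_{s\le1}|M(s)|<1/4$ for every $S$.

If $S$ contains no two tied pairs at time $s$, then the jumps of $z$ up to time $s$ are exactly those of $W$. Between jumps, $z$ has derivative $3\lambda s^2z$. So by \eqref{eq:small},
\[
z(s)=1+M(s)+\int_0^s\Big(3\lambda u^2z-r\sum_g|w_g|\Big)du\ge\frac34-o(1)\ge\frac12. \qedhere
\]
\end{proof}

\subsubsection{Large rectangles}

Let $\mathcal E$ be the event that the conclusions of Lemmas \ref{lem:tame} and \ref{lem:small} hold.

\begin{lemma}\label{lem:large}
On $\mathcal E$, for every $s\le1$, every $k\times k$ rectangle $I$ containing no edge of $G(s)$ has $Q_I\ge qk^2/3$.
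\end{lemma}

\begin{proof}
Fix an outcome in $\mathcal E$, a time $s$ and such a rectangle $I=A\times B$. In this proof, probabilities refer only to the sampling of vertices. Choose $x,x'\in A$ and $y,y'\in B$ uniformly and independently. One edge closes $O(d^2)$ pairs, so
\begin{equation}\label{eq:tie1}
\Prob[xy\text{ and }x'y'\text{ are tied}]=O(d^2/k^2)=O(n^{-2/3+4\delta}).
\end{equation}

Next consider ties within a row. For each closed pair $xy\in I$, fix a 3-path from $x$ to $y$ that was completed by the edge that closed $xy$. Let $v(xy)$ be the neighbor of $x$ on this path. As $I$ contains no edge, $v(xy)\notin B$. If $xy$ and $xy'$ are tied, their paths share an edge and hence a vertex of $Y$, which can only be $v(xy)=v(xy')$. So a tie implies the event
\[
T(x,y,y'):\qquad xy\text{ is closed and }y'\in N_2(v(xy)).
\]
Suppose that $T(x,y,y')$ and $T(x',y,y')$ both hold. If $v(xy)=v(x'y)$, then $x'$ is one of the at most $d$ neighbors of $v(xy)$. Otherwise $y'$ lies in $N_2(v(xy))\cap N_2(v(x'y))$, a set which is determined by $x,x',y$ and has size at most $2dL$ by Lemma \ref{lem:overlap}(a). The two events are independent given $y$ and $y'$, so Cauchy--Schwarz gives
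\[
\Prob[T(x,y,y')]^2\le\Prob[T(x,y,y')\cap T(x',y,y')]\le\frac dk+\frac{2dL}k=O(n^{-1/3+6\delta}).
\]
Therefore
\begin{equation}\label{eq:tie2}
\Prob[xy\text{ and }xy'\text{ are tied}]=O(n^{-1/6+3\delta}),
\end{equation}
and the same bound holds for ties within a column.

Now choose $x_1,\dots,x_\ell\in A$ and $y_1,\dots,y_\ell\in B$ uniformly and independently. By \eqref{eq:tie1} and \eqref{eq:tie2}, the probability that a vertex is repeated or that two of the pairs $x_iy_j$ are tied is
\[
O\left(\ell^2/k+\ell^4n^{-2/3+4\delta}+\ell^3n^{-1/6+3\delta}\right)=o(1).
\]
In all other cases, the conclusion of Lemma \ref{lem:small} shows that at least $q\ell^2/2$ of these pairs are open. The expected number of $(i,j)$ with $x_iy_j$ open is $\ell^2Q_I/k^2$, so $Q_I\ge(1-o(1))qk^2/2$.
\end{proof}

\subsubsection{The final union bound}

Fix a $k\times k$ rectangle $I$. Edges arrive in $I$ at rate $rQ_I$, so
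\[
\mathbf 1\{I\text{ contains no edge of }G(s)\}\cdot\exp\Big(\int_0^s rQ_I\,du\Big)
\]
is a martingale of mean 1. If $\mathcal E$ holds and $I$ contains no edge of $G(1)$, then Lemma \ref{lem:large} gives $rQ_I\ge pk^2/3$ throughout $[0,1]$. By Markov's inequality this has probability at most $\exp(-pk^2/3)\le n^{-7k/3}$. There are at most $n^{2k}$ choices of $I$, and $\mathcal E$ holds w.h.p. So w.h.p.\ every $k\times k$ rectangle contains an edge of $G(1)$, and hence of the final graph. This proves the first assertion of Theorem \ref{thm:main}.

For the second, let $t$ be large and take $n=\lfloor t^{3/2}/(1000\log t)\rfloor$. Then
\[
70\,n^{2/3}\log^{2/3}n\le 0.7\cdot(3/2)^{2/3}\,t<t,
\]
so $b(2,t)>n$. \qed

\section{Conclusion}

We made no effort to optimize the constants, and the order of the lower bound is the one found by Bal and Bennett. The question of Caro and Rousseau \cite{CR}, whether $b(2,t)=O(t^{2-\varepsilon})$ for some $\varepsilon>0$, is not affected by our argument.

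Besides tameness, Section \ref{sec:ind} uses only an upper bound on the rate at which each open pair is closed. The structure of $K_{2,2}$ enters that section only through the bounds \eqref{eq:tie1} and \eqref{eq:tie2} on ties, and a smaller power saving in them could be offset by decreasing $\ell$ and $\delta$. It would be interesting to know for which other graphs $H$ ties are this rare, since sampling might then shorten the known bounds on independent sets in the $H$-free process.

\end{document}
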